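\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{Optimal Strong Approximation of Markov-modulated Brownian Motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nguyen and Peralta showed that stochastic fluid processes with switching intensity $2n^2$ can be made to converge strongly to a Markov-modulated Brownian motion (MMBM) at rate $n^{-1/2}\log n$. We construct a coupling that is optimal path by path. Almost surely, for all large $n$, the fluid process is a best uniform approximation of the MMBM among all functions obeying the same speed limits.

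The error is asymptotic to $\sigma_*\log n/(2\sqrt2\,n)$, where $\sigma_*$ is the largest diffusion coefficient visited, and its fluctuations are Gumbel. The optimality, the constant and the limit law appear to be new even for the standard Brownian motion.
\end{abstract}

\section{Introduction.}

Let $V$ be a Markov jump process on $\{-1,+1\}$ that starts from the uniform distribution and changes sign at rate $1$, and put $F(t)=\int_0^tV(s)\dd s$. The rescaled process $\lambda^{-1/2}F(\lambda t)$ is the \emph{flip-flop} (or telegraph, or uniform transport) process of intensity $\lambda$. We take $\lambda=\lambda_n=2n^2$ throughout. Versions of these processes that converge almost surely to a standard Brownian motion $B$ were built in \cite{GHR}, and the rate $n^{-1/2}(\log n)^{5/2}$ was obtained in \cite{GG}; see also \cite{CH}. Wasserstein bounds were given more recently in \cite{BL,BLP}.

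Now let $J$ be a Markov jump process on a finite set $\mathcal S$, independent of $B$, with initial distribution $\boldsymbol p$ and intensity matrix $Q$. Given $\mu_i\in\mathbb R$ and $\sigma_i\ge0$, the MMBM $(R,J)$ has level
\[
R(t)=\int_0^t\mu_{J(s)}\dd s+\int_0^t\sigma_{J(s)}\dd B(s).
\]
Latouche and Nguyen \cite{LN} approximated it weakly by the stochastic fluid processes
\begin{equation}\label{eq:fluid}
R^n(t)=\int_0^t\big(\mu_{J(s)}+\sqrt{\lambda_n}\,\sigma_{J(s)}V^n(s)\big)\dd s,\qquad J^n=(V^n,J),
\end{equation}
where $V^n$ is independent of $J$ and distributed as $V(\lambda_n\,\cdot)$. Strong convergence is due to Nguyen and Peralta \cite{NP}. For $\sigma_i>0$, they constructed fluid processes with the same phase space $\{+,-\}\times\mathcal S$ and the same intensity $\lambda_n$, whose uniform error exceeds $\alpha(q)n^{-1/2}\log n$ with probability $o(n^{-q})$, and whose second phase coordinate converges to $J$.

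A fluid process has bounded speed, and this limits what any construction can achieve. However (\ref{eq:fluid}) is coupled with $B$, its error on $[0,T]$ is at least
\[
D_n(T):=\inf_g\sup_{0\le t\le T}|R(t)-g(t)|,
\]
where $g$ ranges over all absolutely continuous functions with $|g'-\mu_J|\le\sqrt{\lambda_n}\,\sigma_J$ a.e. Our main result is that this bound is attained.

\begin{theorem}\label{th:main}
For any $\boldsymbol p$, $Q$, $\{\mu_i\}$ and $\{\sigma_i\ge0\}$, the MMBM $(R,J)$ and the fluid processes $(R^n,J^n)$, $n\ge1$, of (\ref{eq:fluid}) can be defined on one probability space so that, for every $T>0$:
\begin{itemize}
\item[(i)] almost surely, for all sufficiently large $n$,
\[
\sup_{0\le t\le T}|R(t)-R^n(t)|=D_n(T);
\]
\item[(ii)] for each $q>0$ there is a constant $\alpha$ such that
\[
\PP\Big(\sup_{0\le t\le T}|R(t)-R^n(t)|>\alpha\,\frac{\log n}{n}\Big)=o(n^{-q}).
\]
\end{itemize}
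\end{theorem}

The second coordinate of $J^n$ is $J$ itself, so there is no error in the phase. The next result gives the size of the optimal error.

\begin{theorem}\label{th:size}
Let $\sigma_*=\max_{t\le T}\sigma_{J(t)}$, and let $\Theta$ be the time that $J$ spends during $[0,T]$ in phases with $\sigma_i=\sigma_*$. The following hold almost surely on $\{\sigma_*>0\}$.
\begin{itemize}
\item[(i)] $D_n(T)\sim\dfrac{\sigma_*}{2\sqrt2}\,\dfrac{\log n}{n}$. Moreover, for any $c_n\to\infty$ and any $c_n$-Lipschitz functions $g_n$,
\[
\liminf_{n\to\infty}\frac{c_n}{\log c_n}\sup_{0\le t\le T}|R(t)-g_n(t)|\ge\frac{\sigma_*^2}{2}.
\]
\item[(ii)] For $y\in\mathbb R$,
\[
\PP\Big(\frac{4\sqrt{\lambda_n}}{\sigma_*}D_n(T)-\log(4\lambda_n\Theta)\le y\ \Big|\ J\Big)\longrightarrow\exp(-e^{-y}).
\]
\end{itemize}
\end{theorem}

In particular, no fluid processes with speeds $O(n)$, such as those of \cite{NP}, converge faster than $\log n/n$.

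\begin{remark}
The order $\log n/n$ is that of Koml\'os, Major and Tusn\'ady \cite{KMT}. For a single phase it follows from the strong invariance principles for regenerative processes in \cite{MR,BS}, and we claim no novelty for the order alone. Those results give an unspecified constant, whereas Theorem \ref{th:main}(i) loses nothing. Unlike the coupling in \cite{NP}, ours is not explicit.

Several tools come from earlier work. Lemma \ref{lem:grid} adapts the conditional quantile scheme of \cite{KMT}. Lower bounds from short steep increments go back to B\'artfai \cite{Ba} and Erd\H os and R\'enyi \cite{ER}. Strassen's coupling theorem \cite{St} was combined with large deviations, for empirical measures, by Yu \cite{Yu}. The minimiser in Lemma \ref{lem:string} is the taut string, studied for Brownian paths in \cite{LS}.
\end{remark}

Section \ref{sec:con} describes the coupling. It rests on a matching lemma for time intervals of logarithmic length, which is proved in Section \ref{sec:match}. Both theorems are proved in Section \ref{sec:proofs}, and auxiliary estimates are collected in the Appendix.

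\section{Construction of $\{(R^n,J^n)\}_{n\ge1}$.}\label{sec:con}

For a continuous function $f$ on a compact interval, let $\|f\|$ be its supremum norm and $\bar f$ be $f$ minus its chord. Let $\cE(f)=\frac12\int f'^2$, with $\cE(f)=\infty$ if $f$ is not absolutely continuous. On an interval of length $L$,
\begin{equation}\label{eq:sob}
\cE(\bar f)\ge2\|\bar f\|^2/L.
\end{equation}
For a subinterval $A$, put
\[
d(f;A)=\tfrac12\max_{s,t\in A}\big(|f(t)-f(s)|-|t-s|\big),
\]
and write $d(f)$ when $A$ is the whole domain. Then $|d(f)-d(h)|\le\|f-h\|$, and $\|f-g\|\ge d(f)$ for every $1$-Lipschitz $g$. Finally, let $H(v)=1-\sqrt{1-v^2}$ for $|v|\le1$, and note that $H''\ge1$.

We first couple $F$ with a standard Brownian motion $W$ on a \emph{block} $[0,u]$, where
\[
u=MK\ell\le e^\ell,\qquad M\ge2\text{ even},\qquad K\ge1.
\]
Eventually $K$ will be a constant and $\ell$ will be close to $\log\lambda$. The \emph{grid points} $jK\ell$ divide the block into $M$ \emph{cells}.

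\medskip\noindent\textbf{Coupling at the grid points.}

\begin{lemma}\label{lem:grid}
The values of $W$ and $F$ at the grid points can be coupled so that the following holds. For each $q>0$ there are $C_q$ and $\ell_q$, not depending on $K$ or $M$, such that for $\ell\ge\ell_q$, with probability at least $1-e^{-q\ell}$,
\[
\max_j|W(jK\ell)-F(jK\ell)|\le\frac{C_q\ell}{\sqrt K},\qquad |W(u)-F(u)|\le\frac{C_q\ell^{3/2}}{\sqrt u}.
\]
\end{lemma}

\begin{proof}
Reveal $F(u)$ first. Then repeatedly take a longest interval between consecutive revealed points, say of $k\ge2$ cells, and reveal $F$ at the point that divides it into $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$ cells. If the interval has length $m$, then its parts, of lengths $m_1,m_2$, and its neighbouring intervals all have length at least $m/3$. Let $\Delta_1,\Delta_2$ be the increments of $F$ on the parts, and set
\[
\varsigma=\sqrt{m_1m_2/m},\qquad X=(m_2\Delta_1-m_1\Delta_2)/(m\varsigma).
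\]
Thus $\varsigma X$ is the deviation of the new value from the chord, and $|X|\le\sqrt2\max_i|\Delta_i|/\sqrt{m_i}$. In the first step, take $m=u$, $\varsigma=\sqrt u$ and $X=F(u)/\sqrt u$.

Let $Z$ be the normal quantile transform of $X$ with respect to its law given the values revealed earlier, randomised at atoms. The variables $Z$ are independent and standard normal. Using them in place of the variables $X$ produces the grid values of a Brownian motion $W$.

Let $r^2=8(q+5)\ell$. By (\ref{eq:upper}) and a union bound, the following hold simultaneously with probability at least $1-e^{-q\ell}$:
\begin{itemize}
\item $|F(t)-F(s)|\le\frac r2\sqrt{t-s}$ for all grid points $s<t$, so that $|X|\le r$ at each step;
\item $|Z|\le r$ at each step;
\item at each step, the conditional probability of $\{|X|>3r\}$ is at most $e^{-r^2}$.
\end{itemize}
For the last item, apply Markov's inequality to the bound $\PP(|X|>3r)\le Cu^2e^{-9r^2/4}$. We work on this event and show that, at every step,
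\begin{equation}\label{eq:step}
\varsigma|X-Z|\le Cr^3/\sqrt m.
\end{equation}
This is trivial if $m\le C'r^2$, where $C'$ is a large absolute constant, so assume $m>C'r^2$. For $|x|\le3r$, the value $X=x$ corresponds to the slopes
\[
a_1=\frac{\Delta_1+\Delta_2}m+\frac{\varsigma x}{m_1},\qquad a_2=\frac{\Delta_1+\Delta_2}m-\frac{\varsigma x}{m_2},
\]
which are $O(r/\sqrt m)$. With $p_t$ as in the Appendix, the conditional density of $X$ at $x$ is proportional to
\[
\sum_{v_0,v,v_1=\pm1}\alpha_-(v_0)\,p_{m_1}(m_1a_1;v_0,v)\,p_{m_2}(m_2a_2;v,v_1)\,\alpha_+(v_1),
\]
where the weights $\alpha_\mp$ account for the increments revealed to the left and to the right. Applying (\ref{eq:local}) to the two neighbouring intervals gives $\alpha_\pm(v)\propto\exp(v\chi_\pm+O(1/m))$ with $\chi_\pm=O(r/\sqrt m)$. If a neighbour is absent, its weight is constant.

Now apply (\ref{eq:local}) to the two middle factors. The sum over each of the three signs gives a factor $2\cosh O(r/\sqrt m)=2e^{O(r^2/m)}$. Hence the density is proportional to
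\[
\exp\big(-m_1H(a_1)-m_2H(a_2)+O(r^2/m)\big).
\]
As a function of $x$, the sum $m_1H(a_1)+m_2H(a_2)$ has derivative $0$ at $x=0$ and second derivative $1+O(r^2/m)$. So Lemma \ref{lem:quantile} applies with $\epsilon=Cr^2/m$ and gives (\ref{eq:step}). In the first step the density is proportional to $\exp(-uH(x/\sqrt u)+O(r^2/u))$, and the same conclusion holds.

The value of $W-F$ at a new point is a convex combination of its values at the two ends of the interval, plus $\varsigma(Z-X)$. The lengths of the successive ancestors of an interval grow by factors of at least $3/2$. Summing (\ref{eq:step}) over them proves the lemma.
\end{proof}

\noindent\textbf{Constants.} Fix, in this order, a small $\delta>0$, the numbers
\[
\eta=\delta/10,\qquad c_*=\tfrac14-\delta,
\]
and a large $K\ge10^6$ with $C_2/\sqrt K\le\eta/2$. Section \ref{sec:match} only requires $\sqrt\delta+K^{-1/2}$ to be below an absolute constant. Then fix $\kappa>0$ so small that
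\begin{equation}\label{eq:const}
\theta:=\frac{\kappa K}{2\eta^2}\quad\text{and}\quad L_0:=2K\lceil4/\kappa\rceil\quad\text{satisfy}\quad\theta\sqrt{2L_0}\le\frac\eta2.
\end{equation}
This is possible because $\theta\sqrt{L_0}=O(\sqrt\kappa)$. From now on $\ell$ is large.

\medskip\noindent\textbf{Cutting the block.} Holding $W$ and $F$ together at every grid point would spoil the constant, because a steep stretch of $W$ may start at such a point. We therefore retain only grid points near which both paths are almost linear.

Given an offset $z\in\mathbb R$, rescale the paths to
\[
f(t)=(z+W(\ell t))/\ell,\qquad g(t)=F(\ell t)/\ell,
\]
so that cells have length $K$. The \emph{deviation} of a path on a cell is its uniform distance from its chord over that cell. A cell is \emph{quiet} for $W$ if the deviation of $f$ is less than $\eta$. It is quiet for $F$ if the deviation of $g$ is less than $1/5$.

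The following applies to each process separately. Its \emph{skeleton} consists of its values at the grid points, together with the velocities there in the case of $F$. Given the skeleton, the cells are independent. Let $\pi_j$ be the conditional probability that cell $j$ is quiet, and let $p=1-e^{-\kappa\ell}$. Call the cell \emph{regular} if $\pi_j\ge(1+p)/2$, and put
\[
w_j=\begin{cases}p\,\mathbf 1\{\text{cell $j$ is quiet}\}/\pi_j&\text{if cell $j$ is regular},\\ p&\text{otherwise}.\end{cases}
\]
For large $\ell$, all cells are regular for $W$, since $1-\pi_j\le2e^{-2\eta^2\ell/K}$. Every cell of chord slope in $[-\frac12,\frac12]$ is regular for $F$, by Lemma \ref{lem:bridge}(a) and (\ref{eq:sob}).

For each even $j$ with $0<j<M$, declare $jK$ a \emph{cut} with probability $w_jw_{j+1}$, independently given the path. The two ends of the block also count as cuts. The intervals between consecutive cuts are called \emph{pieces}. Each $w_j$ has conditional mean $p$ given the skeleton. Hence the set of cuts is independent of the skeleton and has the same law for both processes: the candidates are cuts independently, with probability $p^2$. In particular,
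\begin{equation}\label{eq:runs}
\PP(\text{some piece has more than $2k$ cells})\le e^\ell(2e^{-\kappa\ell})^k.
\end{equation}

Condition on the set of cuts and on the skeleton \emph{at the cuts only}. By the Markov property and Bayes' formula, the pieces are then independent. On a piece, the laws of $f$ and $g$ have the form
\[
\nu_W=\Pi\cdot\nu_W^0,\qquad \nu_F=\Pi\cdot\nu_F^0,
\]
where $\nu^0_W,\nu^0_F$ are the ordinary bridge laws. For each process, $\Pi$ is the product of the following factors:
\begin{itemize}
\item $(1-w_jw_{j+1})/(1-p^2)$, for each even $j$ with $jK$ inside the piece;
\item $w_j/p$, for each of the two end cells of the piece, unless it is an end cell of the block. We call such end cells \emph{weighted}.
\end{itemize}
We have $w_j\le2p/(1+p)$ always, and $w_j\ge p$ on quiet cells. So a factor of the first kind lies in $[\frac14,e^{\kappa\ell}]$, and it is at most $1$ if both its cells are quiet. On a piece of length $L$ this gives
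\begin{equation}\label{eq:Pi}
\Pi\le4e^{\kappa\ell\,\#\{\text{cells that are not quiet}\}},\qquad
\Pi\ge4^{-L/K}\ \text{ if the weighted cells are quiet}.
\end{equation}
Also, $\Pi=0$ if a weighted cell is regular and not quiet.

\medskip\noindent\textbf{Coupling inside the pieces.} For $\gamma>0$, let $\mathcal G_\gamma$ be the set of paths on a piece that have deviation less than $\eta$ on both end cells and lie at distance less than $\gamma$ from $\{\cE\le1\}$. This set is open.

\begin{lemma}[Matching lemma]\label{lem:match}
There is $\gamma>0$ such that the following holds for all large $\ell$. Suppose that a piece has length $L\le L_0$ and that the prescribed values satisfy $|f-g|\le\eta$ at both of its ends. Then $\nu_W$ and $\nu_F$ have a coupling under which, with probability at least $1-e^{-3\ell}$,
\begin{equation}\label{eq:rel}
f\notin\mathcal G_\gamma\qquad\text{or}\qquad\|f-g\|\le\max\{c_*,d(f)\}.
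\end{equation}
\end{lemma}

The couplings with this property form a compact set that depends in a Borel way on the data, so one can be selected measurably.

Call $W$ \emph{tame} on the block if the first and last cells are quiet and the restriction of $f$ to every interval of length at most $L_0$ is at distance less than $\gamma$ from $\{\cE\le1\}$.

\begin{proposition}\label{prop:block}
For large $\ell$ and any $z$, there is a coupling of $W$ and $F$ on $[0,u]$ with the following properties.
\begin{itemize}
\item[(a)] For each $q>0$ and $\ell\ge\ell'_q$, with probability at least $1-e^{-q\ell}$,
\[
\|W-F\|\le C'_q\ell,\qquad|W(u)-F(u)|\le C'_q\ell^{3/2}u^{-1/2}.
\]
\item[(b)] Suppose $|z|\le\eta\ell/2$. Outside an event of probability at most $e^{-\ell}$, if $W$ is tame, then for all $t\in[0,u]$,
\[
|z+W(t)-F(t)|\le\max\big\{c_*\ell,\ d(W;[t-L_0\ell,t+L_0\ell]\cap[0,u])\big\}.
\]
\end{itemize}
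\end{proposition}

\begin{proof}
Couple the grid values by Lemma \ref{lem:grid}, and draw the velocities of $F$ at the grid points from their conditional law. Independently, draw one set of cuts for both processes, and keep only the data at the cuts. Fill in the pieces independently, using Lemma \ref{lem:match} when its hypotheses hold and the product coupling otherwise. By the description of the conditional laws above, both marginals are correct.

For (a), Lemma \ref{lem:grid} controls $W-F$ at the cuts, including $u$. Outside probability $O(e^{-(q+1)\ell})$, all pieces have unscaled length $O(\ell)$ by (\ref{eq:runs}), and $W$ oscillates by $O(\ell)$ on every interval of that length by the Gaussian tail bound. Since $F$ is $1$-Lipschitz, (a) follows.

For (b), Lemma \ref{lem:grid} and (\ref{eq:runs}) show that all pieces satisfy the hypotheses of Lemma \ref{lem:match} outside probability $2e^{-2\ell}$. There are at most $e^\ell$ pieces, so (\ref{eq:rel}) holds on all of them outside a further probability $e^{-2\ell}$. Weighted cells are a.s.\ quiet for $W$. Hence, if $W$ is tame, then $f\in\mathcal G_\gamma$ on every piece.
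\end{proof}

\noindent\textbf{Assembling the blocks.} Let $0=\tau_0<\tau_1<\cdots$ list the integers and the jump times of $J$, and write $\sigma_{(k)}=\sigma_{J(\tau_k)}$. Let $\zeta_0,\zeta_1,\dots$ be exponential variables of rate $2$, independent of each other and of $J$. Fix $n$ and condition on $J$ and $\zeta=(\zeta_k)$. We construct $W$ and $V$, and then set
\[
B(t)=\lambda^{-1/2}W(\lambda t),\qquad V^n(t)=V(\lambda t),
\]
so that
\begin{equation}\label{eq:err}
e(t):=\sqrt\lambda\,(R-R^n)(t/\lambda)=\int_0^t\sigma_{J(s/\lambda)}\,\dd(W-F)(s).
\end{equation}
Choose $V(0)$ uniformly, and treat the intervals $[\lambda\tau_k,\lambda\tau_{k+1})$ in succession. The first $\zeta_k$ time units of the interval, or all of it if it is shorter, form the $k$th \emph{gap}. On the gap, $V$ keeps its current value and $W$ runs independently.

On the remainder, of length $u_k\le\lambda$, start a fresh copy of $V$ with a uniform initial sign. If $u_k<2K\log\lambda$, or if $\log\lambda$ is too small for Proposition \ref{prop:block}, let $W$ run independently there too. Otherwise, couple the increments of $W$ and $F$ by Proposition \ref{prop:block} with
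\begin{equation}\label{eq:ell}
M=2\Big\lfloor\frac{u_k}{2K\log\lambda}\Big\rfloor,\qquad\ell=\frac{u_k}{MK}\in[\log\lambda,2\log\lambda],\qquad z=\frac{e(\lambda\tau_k+\zeta_k)}{\sigma_{(k)}},
\end{equation}
taking $z=0$ if $\sigma_{(k)}=0$.

Given $(J,\zeta)$, the process $B$ is a standard Brownian motion. Changing sign at rate $1$ is the same as drawing a new uniform sign at rate $2$, so given $J$ the process $V$ has the required law. The law of $(J,\zeta,B)$ does not depend on $n$. We may therefore use a single such triple for all $n$ and draw each $V^n$ from its conditional law given the triple. This defines the probability space of Theorem \ref{th:main}.

\section{Proof of Lemma \ref{lem:match}.}\label{sec:match}

Translate the piece to $[0,L]$ with $g(0)=0$, and consider only paths with the prescribed endpoints. Let $\Gamma$ be the closed set of pairs $(f,g)$ satisfying (\ref{eq:rel}). Write $\Gamma A$ for the set of $g$ related to some $f\in A$, and define $\Gamma^{-1}$ in the same way. Strassen's theorem \cite[Theorem 11]{St} states that a coupling giving $\Gamma$ mass at least $1-\epsilon$ exists if and only if $\nu_W(A)\le\nu_F(\Gamma A)+\epsilon$ for all closed $A$. By inner regularity, compact $A$ suffice.

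Suppose that the lemma is false. Then, along a sequence with $\ell\to\infty$ and $\gamma\to0$, there are data and compact sets $A$ with
\begin{equation}\label{eq:viol}
\nu_W(A)>\nu_F(\Gamma A)+e^{-3\ell}.
\end{equation}
We suppress the dependence on $\ell$ and pass to subsequences freely. We have $A\subset\mathcal G_\gamma$, since otherwise $\Gamma A$ is the whole space. Hence the endpoints stay bounded. We may assume that they converge, and that $L$, the end velocities and the set of weighted cells are fixed. Let $h_W$ and $h_F$ be the limiting chords, and let $a$ be the slope of $h_F$. Then $\|h_W-h_F\|\le\eta$ and $|a|\le2/\sqrt K$.

\medskip\noindent\textbf{Two alternatives.} Any $f,g$ with $\|\bar f\|,\|\bar g\|<1/10$ are related, since $1/5+\eta<c_*$. If $A$ contains such an $f$, then the complement of $\Gamma A$ contains no such $g$. That complement has $\nu_F$-mass greater than $1-\nu_W(A)+e^{-3\ell}$, and its image under $\Gamma^{-1}$ misses $A$. So we may assume that one of the following holds along the whole sequence.
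\begin{itemize}
\item[(I)] Inequality (\ref{eq:viol}) holds, and $\|\bar f\|\ge1/10$ on $A$.
\item[(II)] There are compact sets $A^*$ with $\nu_F(A^*)>\nu_W(\Gamma^{-1}A^*)+e^{-3\ell}$, and $\|\bar g\|\ge1/10$ on $A^*$.
\end{itemize}

\noindent\textbf{Localisation.} The laws $\nu_W^0$ satisfy the large deviation principle for Brownian bridges, with speed $\ell$ and good rate function $\cE(\bar f)$. By (\ref{eq:Pi}), some fixed compact set therefore carries all but $e^{-4\ell}$ of $\nu_W$. Cover it by $e^{o(\ell)}$ closed balls whose radius tends to $0$. In alternative (I), we obtain compact sets $A'\subset A$ that shrink to a single path $f$ and satisfy $\nu_W(A')\ge e^{-o(\ell)}\nu_W(A)$.

By (\ref{eq:sob}), the number of cells on which $f$ has deviation at least $\eta$ is at most $K\cE(\bar f)/(2\eta^2)$. For large $\ell$, all other cells are quiet for every path in $A'$. So (\ref{eq:Pi}) and (\ref{eq:const}) give
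\begin{equation}\label{eq:massW}
\Pi\le4e^{\theta\ell\cE(\bar f)}\ \text{ on }A',\qquad \nu_W(A)\le e^{-\ell((1-\theta)\cE(\bar f)-o(1))}.
\end{equation}
(The case $\cE(\bar f)=\infty$ cannot occur, because $\Pi\le e^{O(\ell)}$ and $\nu_W(A)>e^{-3\ell}$.)

In alternative (II), the same argument with Lemma \ref{lem:bridge}(a) gives subsets $A^{*\prime}\subset A^*$ that shrink to a path $g$ and satisfy $\nu_F(A^{*\prime})\ge e^{-o(\ell)}\nu_F(A^*)$. It also gives
\begin{equation}\label{eq:massF}
\nu_F(A^*)\le e^{-\ell((1-\theta)\cE(\bar g)-o(1))}.
\end{equation}

\noindent\textbf{Excluding (II).} Here $0<\cE(\bar g)\le3/(1-\theta)\le4$. The chord slopes of $g$ over cells are thus at most $|a|+\sqrt{8/K}<1/2$ in absolute value, so all cells are eventually regular on $A^{*\prime}$. As this set has positive mass, $g$ has deviation at most $1/5$ on the weighted cells.

Let $\tilde g$ be obtained from $\bar g$ by replacing it with its chord on each weighted cell, and put $f=h_W+(1-\theta)\tilde g$. By (\ref{eq:sob}) and (\ref{eq:const}), $\|f-g\|\le1/5+2\eta<c_*$. So a small fixed ball around $f$ eventually lies in $\Gamma^{-1}A^*$, and the weighted cells are quiet throughout this ball. Since $\cE(\bar f)\le(1-\theta)^2\cE(\bar g)$, the lower bound in (\ref{eq:Pi}) yields
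\[
\nu_W(\Gamma^{-1}A^*)\ge e^{-\ell((1-\theta)^2\cE(\bar g)+o(1))}.
\]
This eventually exceeds the bound (\ref{eq:massF}), a contradiction.

\medskip
In alternative (I), we have $A\subset\mathcal G_\gamma$ with $\gamma\to0$. So the limit path $f$ has $\cE(f)\le1$ and deviation at most $\eta$ on both end cells. Also $\cE(\bar f)>0$. We split according to the value of $d(f)$.

\medskip\noindent\textbf{Excluding (I) when $d(f)\le\frac14-2\delta$.} Let $\tilde f$ be a polygonal interpolation of $\bar f$ that is linear on the end cells and satisfies $\|\tilde f-\bar f\|\le\eta$. Put $h=h_F+(1-\theta)\tilde f$. Then
\[
\|h-f\|\le3\eta,\qquad\cE(\bar h)\le(1-\theta)^2\cE(\bar f),
\]
and $\cE(h)=\cE(\bar h)+\cE(h_F)\le\cE(\bar f)+\cE(h_W)+2\eta\le1.01$.

Apply Lemma \ref{lem:string} with $c=\frac14-\frac32\delta>d(h)$. It gives a polygonal $g$ with slopes in $(-1,1)$ that is linear on the end cells and satisfies
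\[
\|f-g\|\le c+3\eta<c_*,\qquad\cH(g)\le(1-\theta)^2\cE(\bar f),
\]
where $\cH$ is defined in (\ref{eq:cH}). A small fixed ball around $g$ eventually lies in $\Gamma A$, and its paths have quiet end cells. By (\ref{eq:Pi}) and Lemma \ref{lem:bridge}(b),
\[
\nu_F(\Gamma A)\ge e^{-\ell((1-\theta)^2\cE(\bar f)+o(1))}.
\]
This contradicts (\ref{eq:viol}) and (\ref{eq:massW}).

\medskip\noindent\textbf{Excluding (I) when $d(f)>\frac14-2\delta$.} Now there may be no room to spare in (\ref{eq:rel}), and $F$ will have to follow a prescribed line exactly. Write $\xi=\sqrt\delta+K^{-1/2}$; the constants implicit in $O(\xi)$ are absolute.

By symmetry, assume that $f(t)-f(s)-(t-s)>\frac12-4\delta$ for some $s<t$. Since $\int f'^2\le2$, we have $f(t)-f(s)\le\sqrt{2(t-s)}$, and expanding a square gives
\begin{equation}\label{eq:ramp}
t-s=\tfrac12+O(\xi),\qquad\int_0^L\big(f'-2\cdot\mathbf 1_{[s,t]}\big)^2\le16\delta.
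\end{equation}
On an end cell, $f$ changes by $O(\xi)$ over any interval of length at most $1$. So $[s,t]$ meets an end cell in length $O(\xi)$ at most.

Put $s'=s-\frac1{20}$ and $t'=t+\frac1{20}$. For a path $\phi$, let $\beta(\phi)$ be the average of the maximum and the minimum of $\phi-\id$ on $[s',t']$, where $\id$ is the identity function. Up to errors $O(\xi)$, the function $f-\id$ on this interval falls by $\frac1{20}$, then rises by $\frac12$, then falls by $\frac1{20}$. Hence, for $\phi$ near $f$, any fall of $\phi-\id$ within $[s',t']$ is less than $2c_*$. Any rise is at most $2d(\phi)$. Therefore
\begin{equation}\label{eq:exact}
|\phi-\id-\beta(\phi)|\le\max\{c_*,d(\phi)\}\quad\text{on }[s',t'].
\end{equation}
Also, $|f-\id-\beta(f)|=\frac15+O(\xi)$ at $s'$ and at $t'$.

Define $g=\id+\beta(f)$ on $[s',t']$. On each of $[0,s']$ and $[t',L]$, interpolate $f$ linearly along a partition with spacings in $[1,2]$. Then add the affine function that makes $g$ continuous and equal to $h_F$ at $0$ or $L$, and call the result $g$. Both intervals have length at least $K-1$. So by (\ref{eq:ramp}), outside $[s',t']$,
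\[
|g'|=O(\xi),\qquad\int g'^2=O(\xi^2),\qquad|g-f|\le\tfrac15+O(\xi)<c_*.
\]
It follows that $\cH(g)\le t'-s'+O(\xi^2)=0.6+O(\xi)<0.7$. On each end cell, $g-f$ is within $\frac1{20}+O(\xi)$ of an affine function, so the deviation of $g$ is at most $\frac1{10}+O(\xi)<\frac15$.

Let $U=\beta(A')$, a compact set shrinking to $\beta(f)$. Take any path in a small fixed ball around $g$ that equals $\id+\beta(\phi)$ on $[s',t']$ for some $\phi\in A'$. For large $\ell$, it is related to $\phi$ by (\ref{eq:exact}), and its end cells are quiet. By (\ref{eq:Pi}) and Lemma \ref{lem:bridge}(c),
\begin{equation}\label{eq:low}
\nu_F(\Gamma A)\ge e^{-0.7\ell}\,\Leb(U).
\end{equation}

It remains to bound $\nu_W(A)$ in terms of $\Leb(U)$. Under $\nu_W^0$, the increment $\phi(t)-\phi(s)$ is normal, with mean $O(\xi)$ and variance at most $(\frac12+O(\xi))/\ell$. On $A'$ it is at least $1-O(\xi)$, and this event has probability at most $e^{-0.9\ell}$. Given all increments of $\phi$ within $[s',t']$, the variable $\beta(\phi)$ equals $\phi(s')$ plus a constant. It is therefore conditionally normal, with variance
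\[
\frac{s'(L-t')}{(s'+L-t')\,\ell}\ge\frac1\ell,
\]
so its conditional density is at most $\sqrt\ell$. With the first part of (\ref{eq:massW}), we get for large $\ell$
\[
\nu_W(A)\le e^{o(\ell)}\nu_W(A')\le e^{o(\ell)}\cdot4e^{\theta\ell}\cdot e^{-0.9\ell}\sqrt\ell\,\Leb(U)\le e^{-0.8\ell}\,\Leb(U).
\]
Together with (\ref{eq:low}), this contradicts (\ref{eq:viol}). \qed

\section{Proof of Theorems \ref{th:main} and \ref{th:size}.}\label{sec:proofs}

We use two classical almost sure limits as $h\downarrow0$. For any fixed nondegenerate compact interval $A\subset[0,\infty)$,
\begin{gather}
\sup_{t\in A}\frac{|B(t+h)-B(t)|}{\sqrt{2h\log(1/h)}}\longrightarrow1,\label{eq:levy}\\
\sup_{t\in A}\ \inf_\phi\ \sup_{0\le s\le1}\Big|\frac{B(t+hs)-B(t)}{\sqrt{2h\log(1/h)}}-\phi(s)\Big|\longrightarrow0,\label{eq:mueller}
\end{gather}
where $\phi$ ranges over absolutely continuous functions with $\phi(0)=0$ and $\int_0^1\phi'^2\le1$. The first is L\'evy's modulus of continuity \cite[Section 1.1]{CR}. The second is its functional form \cite{Mu,dA}.

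Recall that $W(t)=\sqrt\lambda B(t/\lambda)$. For the indices $k$ with $\tau_k<T$, put
\[
d_k=d\big(W;[\lambda\tau_k,\lambda(\tau_{k+1}\wedge T)]\big).
\]
After removing the drift and rescaling, a competitor in the definition of $D_n(T)$ becomes $1$-Lipschitz on the $k$th interval, provided $\sigma_{(k)}>0$. So
\begin{equation}\label{eq:sandwich}
\max_k\sigma_{(k)}d_k\le\sqrt\lambda\,D_n(T)\le\sup_{t\le\lambda T}|e(t)|.
\end{equation}
We claim that almost surely, even as $\lambda\to\infty$ through the reals,
\begin{equation}\label{eq:dk}
d_k\sim\tfrac14\log\lambda.
\end{equation}
By (\ref{eq:levy}), some increment of $W$ over a time $\frac12\log\lambda$ has size $(1+o(1))\log\lambda$. This gives the lower bound. For the upper bound, fix $\epsilon>0$. There is a random $h_0>0$ such that increments over times $m\in[1,h_0\lambda]$ are at most
\[
(1+\epsilon)\sqrt{2m\log\lambda}\le m+\tfrac12(1+\epsilon)^2\log\lambda.
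\]
Increments over shorter times are $O(\sqrt{\log\lambda})$, and those over longer times are $O(\sqrt\lambda)$, which is less than $m$. This proves (\ref{eq:dk}).

\medskip\noindent\textbf{Proof of Theorem \ref{th:main}(i).} If $\sigma_*=0$, both sides vanish, so let $\sigma_*>0$. Condition on $(J,\zeta)$. Only finitely many blocks are relevant. In each of them $u_k$ is of order $\lambda$, and $\ell\sim\log\lambda$ by (\ref{eq:ell}).

Since $e^{-\ell}\le1/(2n^2)$, the Borel--Cantelli lemma shows that almost surely the exceptional events of Proposition \ref{prop:block}, with $q=1$, occur for only finitely many $n$. Apply the law of the iterated logarithm on both sides of each $\tau_k$ and of $T$. It shows that, for each constant $C$, the oscillation of $W$ within distance $C\log\lambda$ of $\lambda\tau_k$ or $\lambda T$ is $o(\log\lambda)$.

Hence the first and last cells of each block are eventually quiet. Moreover, each gap changes $e$ by $o(\log\lambda)$, and each complete block changes it by $o(1)$. Thus $e=o(\log\lambda)$ on the gaps and on the intervals with $\sigma_{(k)}=0$, and eventually $|z|\le\eta\ell/2$ in every block.

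Next apply (\ref{eq:mueller}) with $h=L_0\ell/\lambda$. On every window of length $L_0$, the rescaled path $f$ is, up to a translation, within $o(1)$ of a function $\sqrt{2L_0}\,\phi(\cdot/L_0)$. Such a function has $\cE\le1$. So $W$ is eventually tame on every block.

Let $t\le\lambda T$ lie in block $k$, with $\sigma_{(k)}>0$. By (\ref{eq:err}) and Proposition \ref{prop:block}(b), $|e(t)|/\sigma_{(k)}$ is at most the larger of $c_*\ell$ and the value of $d$ on a window of the block containing $t$, of length at most $2L_0\ell$. If the window contains $\lambda T$, this value is $o(\ell)$. Otherwise it is at most $d_k$. Since eventually $c_*\ell<d_k$ by (\ref{eq:dk}), we get $|e(t)|\le\sigma_{(k)}d_k$. Comparing with (\ref{eq:sandwich}), we conclude that for all large $n$,
\begin{equation}\label{eq:equal}
\sup_{t\le\lambda T}|e(t)|=\sqrt\lambda\,D_n(T)=\max_k\sigma_{(k)}d_k.
\end{equation}

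\noindent\textbf{Proof of Theorem \ref{th:main}(ii).} Each statement below holds outside an event of probability $O(\lambda^{-q})$, with constants depending on $q$, $T$ and the model.

The jump intensity of $J$ is bounded, so at most $\log\lambda$ of the $\tau_k$ are smaller than $T$. Call an interval $[\tau_k,\tau_{k+1})$ short if its length is at most $\lambda^{-1/2}$. Given the past, an interval is short and ends with a jump of $J$ with probability $O(\lambda^{-1/2})$. At most $T+1$ intervals end at an integer. So there are $O(1)$ short intervals.

Given $J$, the oscillations of $W-F$ on the gaps are dominated by i.i.d.\ copies of $\zeta_0+2\sup_{t\le\zeta_0}|W(t)|$. This variable has a finite exponential moment, so the oscillations sum to $O(\log\lambda)$. Likewise $\max_k\zeta_k=O(\log\lambda)$.

On the remainder of each interval, $W-F$ oscillates by $O(\log\lambda)$. This follows from Proposition \ref{prop:block}(a), or from the Gaussian tail bound if $u_k<2K\log\lambda$. If the interval is not short, then $u_k\ge\lambda^{1/2}/2$, and the net change of $W-F$ over the block is $O(\lambda^{-1/4}(\log\lambda)^{3/2})$.

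Adding these contributions in (\ref{eq:err}) gives $\sup_{t\le\lambda T}|e(t)|=O(\log\lambda)$. As $\lambda=2n^2$, this is the assertion. \qed

\medskip\noindent\textbf{Proof of Theorem \ref{th:size}(i).} The first claim follows from (\ref{eq:dk}) and (\ref{eq:equal}). For the second, take an interval $k$ with $\sigma_{(k)}=\sigma_*$, on which the drift is $\mu$, say. The function $(g_n(t)-\mu t)/\sigma_*$ is $\sqrt{\lambda'}$-Lipschitz, where $\sqrt{\lambda'}=(c_n+|\mu|)/\sigma_*$. By (\ref{eq:dk}) with $\lambda'$ in place of $\lambda$,
\[
\sup_{t\le T}|R-g_n|\ge(1+o(1))\,\frac{\sigma_*\log\lambda'}{4\sqrt{\lambda'}}=(1+o(1))\,\frac{\sigma_*^2\log c_n}{2c_n}.
\]

\noindent\textbf{Proof of Theorem \ref{th:size}(ii).} We use a classical computation for two-sided cumulative sums; see \cite{Ta,Si}. The processes
\[
Y^\pm(t)=\max_{s\le t}\big(\pm(W(t)-W(s))-(t-s)\big)
\]
are reflected Brownian motions with drift $-1$. Let $S^\pm$ be their hitting times of a level $x>0$, and let $S=S^+\wedge S^-$. Then $2d(W;[0,u])<x$ if and only if $S>u$.

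On $\{S=S^+\}$ we have $Y^-(S)=0$. Indeed, choose $s<S$ with $W(S)-W(s)=x+S-s$. If $W(s')-W(S)>S-s'$ for some $s'<S$, then $W(s')-W(s)>x+|s-s'|$, so one of $Y^\pm$ exceeds $x$ before time $S$. This is impossible.

Let $\varphi=\EE e^{-bS}$ and $\varphi_+=\EE e^{-bS^+}$. By symmetry and the strong Markov property, $\varphi_+=\frac12\varphi(1+\varphi_+)$. Solving $\frac12\psi''-\psi'=b\psi$ with $\psi'(0)=0$ gives
\[
\varphi_+=\frac{\omega e^{-x}}{\omega\cosh\omega x-\sinh\omega x},\qquad\omega=\sqrt{1+2b}.
\]
Take $b=4b_0e^{-2x}$ and let $x\to\infty$. Then $\varphi_+\to1/(1+2b_0)$, and so $\varphi\to1/(1+b_0)$. Thus $4e^{-2x}S$ converges in law to a standard exponential variable.

Now put $2x=\log(4\lambda\Theta)+y$. Given $J$, the $d_k$ are independent, and
\[
\PP(2d_k\le x\mid J)\to\exp\big(-e^{-y}(\tau_{k+1}\wedge T-\tau_k)/\Theta\big).
\]
By (\ref{eq:dk}), only the indices with $\sigma_{(k)}=\sigma_*$ eventually matter in (\ref{eq:equal}). Multiplying over these indices gives $\exp(-e^{-y})$. \qed

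\section*{Appendix.}
\setcounter{section}{1}\setcounter{equation}{0}\setcounter{theorem}{0}
\renewcommand{\thesection}{\Alph{section}}

Summing over the number of sign changes gives the well-known transition kernel of $(F,V)$. Given $V(0)=v$, the law of $F(t)$ on the event $\{V(t)=v'\}$ consists of an atom of mass $e^{-t}=e^{-tH(v)}$ at $vt$, present only if $v'=v$, and a density on $(-t,t)$. With $\rho=\sqrt{t^2-x^2}$ and modified Bessel functions $I_0,I_1$, the density is
\[
p_t(x;v,-v)=\tfrac12e^{-t}I_0(\rho),\qquad p_t(x;v,v)=\tfrac12e^{-t}\sqrt{\frac{t+vx}{t-vx}}\,I_1(\rho).
\]
From $I_0(\rho)\le e^\rho$, $I_1(\rho)\le\rho I_0(\rho)/2$ and $H(v)\ge v^2/2$ we get, for $t\ge1$,
\begin{equation}\label{eq:upper}
p_t(x;v,v')\le(1+t)e^{-tH(x/t)},\qquad\PP(|F(t)|\ge x)\le Ct^2e^{-x^2/(2t)}.
\end{equation}
Both Bessel functions equal $e^\rho(2\pi\rho)^{-1/2}(1+O(1/\rho))$. So, uniformly for $x/t$ in compact subsets of $(-1,1)$,
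\begin{equation}\label{eq:local}
p_t(x;v,v')=\frac{1+O(1/t)}{2\sqrt{2\pi\rho}}\exp\Big(-tH(x/t)+\frac{v+v'}2\operatorname{artanh}\frac xt\Big).
\end{equation}

\begin{lemma}\label{lem:quantile}
There are absolute constants $r_0,\epsilon_0,C>0$ with the following property. Let $r\ge r_0$ and $e^{-r^2/3}\le\epsilon\le\epsilon_0$. Suppose that $\PP(|X|>3r)\le e^{-r^2}$, and that on $[-3r,3r]$ the law of $X$ has a density $ce^{-\psi}$ with $|\psi(x)-x^2/2|\le\epsilon(1+x^2)$. Then, with $\Phi$ the standard normal distribution function,
\[
|\Phi^{-1}(\PP(X\le x))-x|\le C\epsilon r\quad\text{for }|x|\le r.
\]
\end{lemma}

\begin{proof}
Normalisation gives $c\sqrt{2\pi}=e^{O(\epsilon)}$. By symmetry of the hypotheses, let $0\le x\le r$, and write $\bar\Phi=1-\Phi$. The tails beyond $3r$, both of $X$ and of the comparison Gaussians, are at most $e^{-r^2}\le\epsilon\bar\Phi(x\sqrt{1+2\epsilon})$. Hence
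\[
e^{-C\epsilon}\bar\Phi(x\sqrt{1+2\epsilon})\le\PP(X>x)\le e^{C\epsilon}\bar\Phi(x\sqrt{1-2\epsilon}).
\]
The normal hazard rate is bounded below on $[-1,\infty)$, so the factors $e^{\pm C\epsilon}$ can be absorbed by shifting the arguments by $O(\epsilon)$.
\end{proof}

For a $1$-Lipschitz function $g$ on $[0,L]$ with chord slope $a$, define
\begin{equation}\label{eq:cH}
\cH(g)=\int_0^LH(g'(t))\,\dd t-LH(a).
\end{equation}

\begin{lemma}\label{lem:bridge}
Let $\nu_F^0$ be the law of $F(\ell\,\cdot)/\ell$ on $[0,L]$, given its two end velocities and its terminal value $a_\ell L$. Suppose that $a_\ell\to a\in(-1,1)$ as $\ell\to\infty$. In (b) and (c), let $g$ be polygonal with $g(0)=0$ and $g(L)=aL$, and let $O$ be a fixed ball centred at $g$.
\begin{itemize}
\item[(a)] For closed $A$, $\ \limsup\ell^{-1}\log\nu_F^0(A)\le-\inf_{g\in A}\cE(\bar g)$.
\item[(b)] If all slopes of $g$ lie in $(-1,1)$, then $\nu_F^0(O)\ge e^{-\ell(\cH(g)+o(1))}$.
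\item[(c)] Suppose that $g=\id+\beta$ on $[s',t']\subset(0,L)$ and that the other slopes of $g$ lie in $(-1,1)$. If $U$ are Borel sets shrinking to $\beta$, then
\[
\nu_F^0\big(\phi\in O:\ \phi=\id+y\text{ on }[s',t']\text{ for some }y\in U\big)\ge e^{-\ell(\cH(g)+o(1))}\Leb(U).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Fix a partition of $[0,L]$ with spacings $h_i$. The bridge law of the values at the nodes is a product of kernels, summed over the intermediate velocities and divided by the density of the terminal value. By (\ref{eq:local}), that density is $e^{-\ell(LH(a)+o(1))}$.

For (a), all paths lie in a fixed compact set, so it suffices to treat small balls around a path $g$ with the limiting endpoints. Expand each kernel into its atom and its density. The purely atomic terms do not contribute, since they end at $\pm L$. Let $a_i$ be the chord slopes of $g$ on the partition. By (\ref{eq:upper}), the exponential decay rate of the remaining terms is, as the radius tends to $0$, at least
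\[
\sum_ih_iH(a_i)-LH(a)\ge\tfrac12\sum_ih_i(a_i-a)^2.
\]
Refining the partition gives $\cE(\bar g)$.

For (b), take a partition that contains the corners of $g$ and is much finer than the radius of $O$. Integrate (\ref{eq:local}) over the values within $1/\ell$ of $g$ at the interior nodes. Paths with these node values lie in $O$, because they are $1$-Lipschitz.

For (c), do the same outside $[s',t']$, use the atom of mass $e^{-\ell(t'-s')H(1)}$ on $[s',t']$, and integrate the value at $s'$ over $s'+U$.
\end{proof}

\begin{lemma}\label{lem:string}
Let $K\ge10^6$ and $L\ge2K$. Let $h$ be polygonal on $[0,L]$ and linear on $[0,K]$ and on $[L-K,L]$, with $\cE(h)\le1.01$. Suppose that $c\ge0.24$ and $c>d(h)$. Then there is a polygonal $g$, with the same endpoints and linear on the same two intervals, such that
\[
\max|g'|<1,\qquad\|g-h\|\le c,\qquad\cH(g)\le\cE(\bar h).
\]
\end{lemma}

\begin{proof}
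Let $g$ minimise $\cE$ among the polygonal functions that have the same nodes and endpoints as $h$ and satisfy $\|g-h\|\le c$. Moving one node at a time shows that $g'$ can jump up only where $g=h+c$, and down only where $g=h-c$.

Put $E=\cE(h)$, $G=\cE(g)\le E$ and $m=\max|g'|$, and let $\mathsf v$ be the total variation of $g'$. Summation by parts gives
\begin{equation}\label{eq:parts}
\int g'h'=2G+c\mathsf v,\qquad\text{and hence}\qquad E-G\ge c\mathsf v.
\end{equation}
The chord slope $a$ and the slopes of $g$ on the two end intervals are at most $\sqrt{2E/K}\le1/400$ in absolute value.

Suppose first that $m\le1/20$, and let $w=\max|g'-a|$. Then $w\le\mathsf v$, $w\le0.0525$ and $m^2\le2a^2+2w^2$. Since $H''\le1+2m^2$ on $[-m,m]$,
\[
\cH(g)-\cE(\bar g)\le m^2\!\int(g'-a)^2\le2w^2\Big(a^2L+\int(g'-a)^2\Big)=4w^2G\le cw.
\]
By (\ref{eq:parts}), $cw\le E-G=\cE(\bar h)-\cE(\bar g)$, so $\cH(g)\le\cE(\bar h)$.

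Suppose now that $m>1/20$. Take a maximal interval $[s,t]$ on which $g'$ is constant with $|g'|=m$. It lies strictly inside $[0,L]$, and $g'$ jumps in opposite directions at its two ends. So $|h(t)-h(s)|=m(t-s)+2c$, and $d(h)<c$ forces $m<1$.

Also $\mathsf v\ge2(m-1/400)\ge1.9m$. Put $x=\sqrt{G/E}$. The Cauchy--Schwarz inequality in (\ref{eq:parts}) gives
\[
x-x^2\ge0.95\,cm/E\ge2m/9.
\]
Thus $2x\le1+\sqrt{1-8m/9}\le1+\sqrt{1-m^2}+m/3$, and
\[
2x^2\le2x-4m/9\le1+\sqrt{1-m^2}.
\]
Since $H(v)=v^2/(1+\sqrt{1-v^2})$, it follows that
\[
\int H(g')\le\frac{2G}{1+\sqrt{1-m^2}}\le E.
\]
Subtracting $LH(a)\ge La^2/2$ gives $\cH(g)\le\cE(\bar h)$.
\end{proof}

\end{document}
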